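\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\half}[1]{\lfloor \frac{#1}{2} \rfloor}
\let\geq\geqslant
\let\leq\leqslant

\title{A Tight Bound for Cooperative Guards and a Counterexample for Beacon-Based Routing in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two connected versions of the art gallery problem in a polygon with $n$ vertices and $h$ holes.
First, we show that $\half{n+h}-1$ \emph{vertex} guards with a connected visibility graph always suffice.
This bound is tight for every $h\geq 1$ and $n\geq 11h$, even if the guards may stand anywhere.
Second, we show that beacon-based routing sometimes requires $\half{n-h}-1$ beacons, for every $h\geq 1$ and every possible $n$.
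This disproves Biro's conjecture that $\half{n}-h-1$ beacons always suffice.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{beacon} is a point of a polygon $P$ that can be switched on to pull a robot towards it.
The robot heads straight for the beacon whenever it can.
When an edge of $P$ is in the way, it slides along the boundary for as long as this brings it closer.
If it arrives, we say that the beacon \emph{attracts} its starting point.
A set of beacons is a \emph{routing set} if a robot can be brought from any $s\in P$ to any $t\in P$
by switching on some of these beacons in turn, and finally a beacon at $t$.
The model is due to Biro et al.~\cite{biro,bgikm}.

Routing has an older counterpart for ordinary visibility.
A set of guards is \emph{cooperative}~\cite{lhl} if every point of $P$ is seen by a guard
and the visibility graph of the guards is connected.
Points that see each other attract each other, so every cooperative set is a routing set.
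For simple polygons with $n$ vertices the two problems have the same worst-case answer,
$\half{n}-1$~\cite{hp,bgikm,cm}.
For simple rectilinear polygons, Bae, Shin and Vigneron~\cite{bsv} found the exact number of beacons
needed for coverage and improved the bounds for routing.
Shermer~\cite{shermer} then obtained the exact routing bound $\lfloor\frac{n-4}{3}\rfloor$.

This paper concerns polygons with $h$ holes and $n$ vertices in total.
Without the connectivity requirement, $\lfloor\frac{n+h}{3}\rfloor$ point guards suffice~\cite{bs,hkk}.
For cooperative guards, Ahlfeld and Hecker (see~\cite{zyl}) gave the bound $\half{n+2h}-1$.
This is also the number of vertex guards one gets by cutting $P$ open along $h$ diagonals.
\.Zyli\'nski~\cite{zyl} proved that $\half{n+1}-1$ is tight for one hole;
his monograph~\cite{zyl2} surveys the subject.
Augustine and Ramachandran~\cite{ar} later gave an algorithm that places at most $\frac{n+h-2}{2}$ cooperative guards.
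To our knowledge, this bound has not been obtained for vertex guards, and it has not been shown to be tight for general $h$.

For routing, Biro et al.~\cite{bgikm} proved that $\half{n}-h-1$ beacons are sometimes necessary
and that $\half{n}+h-1$ suffice.
The result of~\cite{ar} lowers the second bound to $\half{n+h}-1$.
Biro conjectured that the first bound is the truth~\cite[Conjecture~6.3.3]{biro},
and Cleve and Mulzer~\cite{cm} list this as open.

\begin{table}[tbh]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c}
\hline
 & \multicolumn{2}{c|}{Lower bound} & \multicolumn{2}{c}{Upper bound, placement at vertices}\\
\cline{2-5}
 & Earlier & This paper & Earlier & This paper\\
\hline\hline
Cooperative guards & $\half{n+h}-1$, $h\leq 1$ & $\half{n+h}-1$, all $h$ & $\half{n}+h-1$ & $\half{n+h}-1$\\
\hline
Routing & $\half{n}-h-1$ & $\half{n-h}-1$ & $\half{n}+h-1$ & $\half{n+h}-1$\\
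\hline
\end{tabular}
\caption{Bounds for polygons with $n$ vertices and $h$ holes.
Our lower bounds allow placement anywhere, and the one for guards assumes $n\geq 11h$.
For placement anywhere, the upper bound $\half{n+h}-1$ is due to~\cite{ar}.}
\label{tbl:summary}
\end{table}

\paragraph{Our results.}
In Section~\ref{sec:guards} we prove that $\half{n+h}-1$ cooperative vertex guards always suffice,
and that this many are sometimes necessary when $n\geq 11h$, even among point guards.
In this range, the worst case is thus determined exactly for both kinds of guards.
In Section~\ref{sec:routing} we construct polygons that need $\half{n-h}-1$ beacons.
This exceeds Biro's bound by at least $\half{h}$, so his conjecture fails for every $h\geq 2$ and every possible $n$.
We do not determine the exact number of beacons.
(See Table~\ref{tbl:summary}.)

One step of our upper bound resembles the induction by \emph{safe cuts} of Bae, Shin and Vigneron~\cite{bsv}.
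They split the polygon whenever the two sides can be solved separately within the total budget,
and they analyze the polygons with no such cut by other means, including subpolygons that overlap.
Our safe cuts are the separating diagonals, and we let the two sides overlap across the cut.
Most of the work goes into triangulations with no separating diagonal, which arise because of the holes.
We use their observation on the edges that an attraction path can hit
to build targets that attract nothing but the points that see them.
Our counting by color classes follows Fisk~\cite{fisk};
colorings were applied to cooperative guards in~\cite{pinciu,ar}.

\section{Preliminaries}\label{sec:pre}

A \emph{polygon} $P$ is a compact connected region bounded by $h+1$ disjoint simple closed polygonal curves,
so $n\geq 3h+3$.
Two points of a closed set \emph{see} each other if the segment between them lies in the set.
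For an edge $e$ of $P$, let $H_e$ be the closed half-plane bounded by the line through $e$
that contains $P$ near the midpoint of $e$.

The trajectory of a robot is its \emph{attraction path}.
It is a polygonal path along which the distance to the beacon decreases.
At a reflex vertex the robot may have two edges to choose from, and our proofs hold however the choice is made.
The robot \emph{slides} along $e$ if it follows $e$ without heading straight for the beacon.
It does so only when the straight move is blocked, which gives the following.

\begin{observation}[cf.~{\cite[Observation~2]{bsv}}]\label{obs:slide}
If a robot pulled by a beacon $b$ slides along an edge $e$, then $b\notin H_e$.
\end{observation}

Our lower bounds are easiest to check on polygons whose passages have width zero.
A \emph{skeleton} is a connected union $X$ of finitely many closed triangles and segments,
in which no segment has a loose end.
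Each component of $\mathbb{R}^2\setminus X$ is bounded by one closed polygonal walk,
which may traverse a segment once from each side.
The bounded components are the \emph{holes} of $X$, and the maximal straight pieces of the walks are its \emph{edges}.
A corner of a walk is a \emph{tip} if its angle, measured in the complement of $X$, is less than $\pi$.
A \emph{room} is the closure of a component of the interior of $X$.

Shift every edge of $X$ by $\eps$ into the component of the complement that it bounds,
and intersect the lines of consecutive edges.
For small $\eps>0$ this gives a polygon $P_\eps$ with as many edges and holes as $X$.
It has the following properties.
\begin{enumerate}[(P1)]
\item $P_\eps$ contains $X$ and lies within distance $O(\eps)$ of $X$.
\item Each reflex vertex of $P_\eps$ tends to a tip of $X$ as $\eps\to0$,
and its two edges have the directions of the edges at that tip.
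\end{enumerate}
Cutting off a tiny piece of a convex corner preserves (P1) and (P2).
So we may give $P_\eps$ any larger number of vertices.
Since $X$ is closed, (P1) implies the next statement.

\begin{observation}\label{obs:limit}
Suppose that $p_\eps\to p$ and $q_\eps\to q$ along a sequence $\eps\to 0$, and that $p_\eps$ sees $q_\eps$ in $P_\eps$.
Then $p$ sees $q$ in $X$.
\end{observation}

\section{Cooperative Guards}\label{sec:guards}

This section proves our main theorem.

\begin{theorem}\label{thm:guards}
Every polygon with $n\geq 4$ vertices and $h$ holes has a cooperative set of at most $\half{n+h}-1$ vertex guards.
For every $h\geq 1$ and $n\geq 11h$, there is such a polygon that needs this many cooperative guards,
even if they may stand anywhere.
\end{theorem}

For the lower bound, we join gadgets by thin corridors in the pattern of a tree,
with each hole in a leaf gadget that needs four guards.
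For the upper bound, we find two cooperative sets of vertices of total size at most $n+h-2$, and keep the smaller one.
This part is combinatorial.
It applies to any triangulation whose dual graph is not a cycle,
and a short geometric argument handles the remaining case.

\subsection{Proof of the lower bound for cooperative guards}\label{sec:guards-lower}

We use the four gadgets of Figure~\ref{fig:gadgets}.
Each has one or more \emph{ports}, which are rays along which it is joined to other gadgets.
\begin{itemize}
\item A \emph{bend} is a single point with two ports that are not collinear.
\item A \emph{flag} is an obtuse triangle. Its port prolongs one side beyond the obtuse corner.
\item A \emph{fork} is a triangle with one port at each corner. The three ports prolong the three sides.
\item A \emph{loop} is the closed quadrilateral $xyq'p'$ minus the interior of the convex quadrilateral $vqsp$, where
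\begin{gather*}
x=(0,0),\quad y=(2,0),\quad q'=(6,-2),\quad p'=(2,6),\\
v=(1,1),\quad q=(4,-1),\quad s=(4,2),\quad p=(1,3).
\end{gather*}
Its port leaves $x$ in direction $(-1,0)$.
\end{itemize}
In a loop, $p$, $q$ and $s$ are the midpoints of $xp'$, $yq'$ and $p'q'$.
So a loop has three rooms: the pentagon $W=xyqvp$ and the triangles $T_p=psp'$ and $T_q=qq's$.
They satisfy $W\cap T_p=\{p\}$, $W\cap T_q=\{q\}$ and $T_p\cap T_q=\{s\}$.

The \emph{sill} of a port is the longest segment in the gadget that continues the port in a straight line.
It is a single point in a bend, and a side in a flag or a fork.
In a loop it is the segment from $x$ to $(\frac52,0)$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.55,font=\small]
\begin{scope}[shift={(-17,0)}]
\draw (-1.5,0)--(0.5,0)--(-0.8,1.6); \fill (0.5,0) circle (2.5pt);
\node at (-0.5,-3) {bend};
\end{scope}
\begin{scope}[shift={(-13,0)}]
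\filldraw[fill=black!15] (0,0)--(2,0)--(-0.7,1.6)--cycle; \draw (-2,0)--(0,0);
\node at (0,-3) {flag};
\end{scope}
\begin{scope}[shift={(-7.5,0)}]
\filldraw[fill=black!15] (0,0)--(2,0)--(1,1.7)--cycle;
\draw (0,0)--(-1.5,0) (2,0)--(2.75,-1.275) (1,1.7)--(1.75,2.975);
\node at (1,-3) {fork};
\end{scope}
\filldraw[fill=black!15] (0,0)--(2,0)--(4,-1)--(1,1)--(1,3)--cycle;
\filldraw[fill=black!15] (1,3)--(4,2)--(2,6)--cycle;
\filldraw[fill=black!15] (4,-1)--(6,-2)--(4,2)--cycle;
\draw (-2.5,0)--(0,0);
\node[below] at (0,0) {$x$}; \node[below] at (1.9,0) {$y$};
\node[right] at (1,1.2) {$v$}; \node[left] at (1,3) {$p$};
\node[below] at (3.9,-1) {$q$}; \node[right] at (4,2.1) {$s$};
\node[right] at (2,6) {$p'$}; \node[right] at (6,-2) {$q'$};
\node at (2.3,3.6) {$T_p$}; \node at (4.6,-0.5) {$T_q$};
\node at (2.5,-3) {loop};
\end{tikzpicture}
\caption{The four gadgets and their ports. Rooms are shaded.}
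\label{fig:gadgets}
\end{figure}

Let $h\geq1$ and $j\geq 0$.
Take a tree with $h+1$ leaves, $h-1$ nodes of degree three and $j$ nodes of degree two.
Put a flag at one leaf, loops at the other leaves, forks at the nodes of degree three, and bends at the rest.
Each tree edge becomes a segment that runs along a port at both of its ends.
To draw this without crossings, start with the flag and a segment along its port.
Then repeatedly place a sufficiently small similar copy of the next gadget at a loose end,
with short segments along its other ports.

Call the resulting skeleton $X$. It has $h$ holes and $2h+j-1$ connecting segments.
Each segment contributes two edges, which absorb the gadget sides collinear with it.
There are seven further edges in each loop and two in the flag.
The number of edges is therefore
\[ 2(2h+j-1)+7h+2=11h+2j. \]

\begin{lemma}\label{lem:gadgets}
A cooperative guard set of $X$ has at least one guard in each bend and in the flag,
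two in each fork, and four in each loop.
\end{lemma}
\begin{proof}
A room meets the rest of $X$ in finitely many points,
so a guard outside the room sees only finitely many segments in it.
As visibility regions are closed, \emph{each room is covered by the guards that lie in it}.
In particular every room contains a guard, which settles the flag.

Consider a port of a gadget $G$, and the component of $X\setminus G$ attached there.
A segment in $X$ that leaves this component runs along the port, and so it ends on the sill.
There are rooms, and hence guards, both in the component and outside it.
Since the visibility graph is connected, \emph{every sill contains a guard}.
This settles the bends. It also settles the forks, as no point lies on all three sides of a triangle.

For a loop we need four facts.
\begin{enumerate}[(a)]
\item No point $(\beta,0)$ of the sill sees both $p$ and $q$.
If $\beta<2$, the segment to $q$ leaves $X$ through $xy$.
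If $2\leq\beta\leq\frac52$, the midpoint of the segment to $p$ lies in the hole.
\item The points $p$ and $q$ do not see each other, being opposite corners of the convex hole.
\item The point $s$ sees only $T_p\cup T_q$, since the rays from $s$ through $p$ and $q$ leave $X$ at these points.
\item The only point of $T_q$ seen by $p$ is $s$.
Indeed, by (b) a segment from $p$ can enter $T_q$ only at $s$, and it cannot continue beyond $s$.
Likewise, the only point of $T_p$ seen by $q$ is $s$.
\end{enumerate}
Suppose that the loop contains at most three guards, and let $b$ be one on the sill.
Guards of the loop that are off the sill see no guard outside the loop.
By (a), we can write $\{p,q\}=\{u,w\}$ so that $b$ does not see $u$.
Then another guard $g\in W$ sees $u$, and $g\neq w$ by (b).

If $g\neq u$, then neither $b$ nor $g$ lies in $T_p\cup T_q$.
The third guard must lie in both triangles, so it is $s$.
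By (c) it sees no other guard, a contradiction.

If $g=u$, then the third guard lies in $T_w$.
As $u$ does not see $b$, it must see this third guard, which is therefore $s$ by (d).
Now neither $u$ nor $s$ sees any further guard, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:guards-lower}
For $h\geq 1$ and $n\geq 11h$, some polygon with $n$ vertices and $h$ holes needs $\half{n+h}-1$ cooperative guards.
\end{lemma}
\begin{proof}
Let $j=\half{n-11h}$, and let $P_\eps$ be obtained from $X$ with exactly $n$ vertices.
By Lemma~\ref{lem:gadgets}, the skeleton $X$ needs at least
\[ 4h+2(h-1)+j+1=6h+j-1=\left\lfloor\frac{n+h}{2}\right\rfloor-1 \]
guards.
Suppose that fewer suffice for $P_\eps$ along a sequence $\eps\to0$.
Pass to a subsequence on which the number of guards and their labeled visibility graph are constant,
and on which each guard converges.
Every point of $X$ lies in all $P_\eps$, so it is seen by the same guard infinitely often.
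By Observation~\ref{obs:limit}, the limits form a cooperative guard set of $X$, and this set is too small.
\end{proof}

\subsection{Proof of the upper bound for cooperative guards}\label{sec:guards-upper}

The induction runs over abstract triangulations.
A \emph{complex} $Q$ is a triangulation of a topological disk with $h\geq 0$ holes,
whose graph is simple and whose vertices all lie on the boundary.
Its interior edges are \emph{diagonals}.
Its \emph{dual} has a node for each triangle and an edge for each diagonal.
If $Q$ has $n$ vertices, then it has $t=n+2h-2$ triangles, and its dual has $t+h-1$ edges.
A diagonal is a bridge of the dual exactly when its endpoints lie on the same boundary component.
We then call it a \emph{safe cut}.

A set $S$ of vertices is a \emph{connector} if the diagonals with an endpoint in $S$
form a connected spanning subgraph of the dual.
If $t\geq 2$, then every triangle has a vertex in $S$,
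and triangles that are adjacent in this subgraph share a vertex of $S$.
Triangles are convex, so we get the following.

\begin{observation}\label{obs:connector}
In a triangulated polygon with at least two triangles, every connector is a cooperative guard set.
\end{observation}

A \emph{good coloring} is a pair of connectors, red and blue,
whose union is the set of all endpoints of diagonals.
A vertex may have both colors.
The \emph{weight} of the coloring is the sum of the sizes of the two connectors.
We aim for weight $t-h=n+h-2$.

We call $Q$ a \emph{ring} if its dual is a cycle.
A ring has $h=1$ and $t=n$, and each of its diagonals joins the two boundary components.
A set of vertices of a ring is a connector if it misses at most one diagonal.

\begin{lemma}\label{lem:ring}
Let $ab$ be an edge on a boundary component $B$ of a ring with $t$ triangles.
There is a good coloring of weight $t$ in which $a$ is blue, $b$ is red,
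and every other vertex of $B$ with at least as many diagonals as $a$ is red.
\end{lemma}
\begin{proof}
First color $B$ red and the other component blue.
Let $aw_1,\dots,aw_k$ be the diagonals at $a$ in rotational order, where $abw_1$ is a triangle.
If $k=1$, change $a$ to blue. Then red misses only $aw_1$, and we are done.

Suppose that $k\geq 2$.
Every triangle has exactly two diagonals.
So the diagonals at $w_k$ are, in rotational order, $w_ka_1,\dots,w_ka_l$ with $a_1=a$ and $l\geq 2$.
For the same reason, each of $w_2,\dots,w_{k-1}$ and $a_2,\dots,a_{l-1}$ has just one diagonal.
Change the colors of $a_1,\dots,a_{l-1}$ and $w_2,\dots,w_k$.
Now red misses only $aw_1$, and blue misses only $w_ka_l$.
Apart from $a$, each blue vertex of $B$ has a single diagonal, and it leads to $w_k$.
In particular $b$ is red, since $bw_1$ is a diagonal.
\end{proof}

Now let $Q$ be a complex with $t\geq2$ that has no safe cut and is not a ring.
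Then $h\geq2$, and all nodes of the dual have degree two or three.
A \emph{chain} is a maximal path of $s\geq1$ nodes of degree two.
Chains exist, because every triangle with a boundary edge has degree two.
The two nodes just beyond the ends of a chain have degree three.
They are distinct, as otherwise the third diagonal of that node would be a safe cut.

Delete a chain, and glue the other triangles along the diagonals between them.
This gives a complex $Q'$ with $t-s$ triangles and $h-1$ holes.
Its dual has no leaf, so every vertex of $Q'$ is an endpoint of a diagonal.

View the chain by itself as a triangulated strip,
and let $e_0,\dots,e_s$ be the diagonals of its triangles, in order.
The strip is bounded by $e_0$, $e_s$ and two paths, its \emph{banks}.
Each $e_i$ joins the two banks, which lie on different boundary components of $Q$.
In $Q'$ these two components are merged into one, which contains $e_0$ and $e_s$.
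The vertices of the strip on neither $e_0$ nor $e_s$ are \emph{new}; they do not occur in $Q'$.
There are two kinds of chains.
\begin{itemize}
\item In a \emph{fan}, one bank is a single vertex.
This vertex has two copies in $Q'$, and there are $s-1$ new vertices.
\item In any other chain, $s\geq2$ and there are $s-2$ new vertices.
Write $e_0=ab$, where $a$ is shared with $e_1$, and let $c$ be the vertex shared by $e_{s-1}$ and $e_s$.
Every endpoint of $e_1,\dots,e_{s-1}$ is $a$, $c$ or a new vertex.
The two ends of a bank are distinct in the strip, but they may coincide in $Q$.
\end{itemize}

\begin{lemma}\label{lem:chain}
If $Q'$ has a good coloring of weight $\omega$, then $Q$ has one of weight at most $\omega+s-1$.
\end{lemma}
\begin{proof}
It is enough to extend the coloring so that each color meets $e_1,\dots,e_{s-1}$ and at least one of $e_0$ and $e_s$.

In a fan, give both colors to the single vertex that forms a bank.
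This does not increase the weight, since each of its two copies had a color.
Give one color to each of the $s-1$ new vertices.

Otherwise, assign a color of $a$ to the bank of $a$, and the other color to the other bank.
Give each of the $s-2$ new vertices the color of its bank.
If $c$ lacks the color of its bank, add it. Then $c$ has both colors, so both meet $e_s$.
If $c$ already has the color of its bank, give $b$ the color of its bank instead. Then both colors meet $e_0$.
In either case both colors meet $e_1,\dots,e_{s-1}$.
\end{proof}

For $h=2$ the complex $Q'$ is a ring, and Lemmas~\ref{lem:ring} and~\ref{lem:chain} give weight $t-1$.
We need to save one more.

\begin{lemma}\label{lem:theta}
A complex with $t$ triangles, two holes and no safe cut has a good coloring of weight $t-2$.
\end{lemma}
\begin{proof}
We first find a chain that is not a fan.
The dual consists of two nodes $\Delta$ and $\Delta'$ of degree three, joined by three paths.
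Each of $\Delta$ and $\Delta'$ has one vertex on each of the three boundary components,
and each path runs between a different pair of components.
Suppose that each path contains boundary edges of at most one component.
Then each component has all its edges on a single path.
The other path along that component contains none of its edges, so $\Delta$ and $\Delta'$ have the same vertex on it.
Thus $\Delta$ and $\Delta'$ have the same three vertices, which is impossible in a complex.

So some chain has edges on both banks.
Deleting it leaves a ring $Q'$, in which $a$, $b$ and $c$ lie on one boundary component.
After reversing the chain if necessary, $c$ has at least as many diagonals in $Q'$ as $a$.
Lemma~\ref{lem:ring} gives a good coloring of $Q'$ of weight $t-s$
in which $a$ is blue, $b$ is red, and $c$ is red unless $c=a$.
We extend it with one color for each new vertex, for a total weight of $(t-s)+(s-2)=t-2$.

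Suppose that $c=a$ in $Q$, or that $c$ lies on the bank of $b$.
Color the new vertices blue on the bank of $a$, and red on the bank of $b$.
Then $c$ has the color of its bank, and both colors meet $e_0,\dots,e_{s-1}$.

Otherwise $c$ is red and lies on the bank of $a$.
Let $e_0,\dots,e_j$ be the diagonals of the strip that contain $a$, so $1\leq j\leq s-1$.
Color the new vertices red on the bank of $a$.
On the bank of $b$, color the endpoints of $e_1,\dots,e_{j-1}$ red and the other new vertices blue.
None of these red endpoints lies on a second diagonal.
Hence blue meets $e_0,\dots,e_{s-1}$, and red meets all of $e_0,\dots,e_s$ except $e_j$.
In both colors, every triangle of the chain is connected to $Q'$.
\end{proof}

\begin{lemma}\label{lem:coloring}
Every complex $Q$ with $t\geq 2$ triangles and $h$ holes that is not a ring has a good coloring of weight at most $t-h$.
\end{lemma}
\begin{proof}
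We use induction on $t$.
If $t=2$, color one endpoint of the diagonal red and the other blue.
Let $t\geq3$.

\paragraph{When the dual has a leaf.}
Let $xy$ be the diagonal of the leaf triangle, and let $Q_0$ be $Q$ without this triangle.
If $Q_0$ is a ring, Lemma~\ref{lem:ring} colors it with weight $t-1=t-h$ so that both colors meet $xy$.
This coloring is good for $Q$.
Otherwise $Q_0$ has a good coloring of weight at most $t-1-h$ by induction.
The triangle of $Q_0$ on $xy$ has a diagonal, so one of $x$ and $y$ is colored, say $x$.
Pick a color of $x$ and give the other color to $y$.
The result is good for $Q$.

\paragraph{When there is a safe cut but no leaf.}
Let the safe cut $xy$ split $Q$ into complexes with $t_1$ and $t_2$ triangles and with $h_1$ and $h_2$ holes.
Then $t_1,t_2\geq2$.
Attach a new triangle to each of them along $xy$.
The two results are smaller than $Q$ and are not rings,
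so they have good colorings of weights at most $t_i+1-h_i$.
In each coloring, $x$ and $y$ are both colored, and both colors meet the bridge $xy$.
After exchanging the colors in one or both colorings if necessary, $x$ has red and $y$ has blue in both.
Their union is a good coloring of $Q$ of weight at most
\[ (t_1+1-h_1)+(t_2+1-h_2)-2=t-h. \]

\paragraph{When there is no safe cut.}
If $h=2$, apply Lemma~\ref{lem:theta}.
If $h\geq3$, delete any chain.
Then $Q'$ has at least two holes, so it is not a ring.
By induction and Lemma~\ref{lem:chain}, $Q$ has a good coloring of weight at most $(t-s)-(h-1)+(s-1)=t-h$.
\end{proof}

It remains to deal with rings.
These have one hole, the case studied by \.Zyli\'nski~\cite{zyl}.
We include a direct argument, which completes the proof of Theorem~\ref{thm:guards}.

\begin{lemma}\label{lem:guards-upper}
Every polygon $P$ with $n\geq4$ vertices and $h$ holes has a cooperative set of at most $\half{n+h}-1$ vertex guards.
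\end{lemma}
\begin{proof}
If some triangulation of $P$ is not a ring, apply Lemma~\ref{lem:coloring} and Observation~\ref{obs:connector}.
The smaller color class has at most $\half{n+h-2}$ vertices.

So assume that every triangulation is a ring. We need at most $\half{n-1}$ guards.
The vertex sets of the two boundary components are connectors.
Suppose that in some triangulation a vertex has only one diagonal.
Removing this vertex from its connector leaves two connectors of total size $n-1$, and we are done.

Otherwise, fix a triangulation.
It has $n$ diagonals, so every vertex has exactly two, and each boundary component has $n/2$ vertices.
No diagonal can be flipped, because a flip would leave its endpoints with one diagonal each.
So each diagonal has an endpoint at which the angles of its two triangles add up to at least $\pi$.
Assign it to such an endpoint.
A vertex with interior angle less than $\pi$ receives nothing, and $P$ has such a vertex.
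Hence some vertex $v$ receives both of its diagonals.

Let $pvx$, $xvy$ and $yvq$ be the triangles at $v$, where $pv$ and $vq$ are edges of $P$.
Their angles $\alpha_1,\alpha_2,\alpha_3$ at $v$ satisfy
\[ \alpha_1+\alpha_2\geq\pi,\qquad \alpha_2+\alpha_3\geq\pi,\qquad \alpha_1+\alpha_2+\alpha_3<2\pi. \]
Place guards at the $n/2-1$ other vertices of the boundary component of $v$.
They are connected along the boundary, and every triangle except $xvy$ has a guard at a vertex.
By the first two inequalities, the extensions of $pv$ and $qv$ beyond $v$ meet the segment $xy$,
at points $p^*$ and $q^*$.
The triangles $pxp^*$ and $qyq^*$ lie in $P$, so $p$ sees the triangle $vxp^*$ and $q$ sees the triangle $vyq^*$.
These two cover $xvy$, since $(\pi-\alpha_1)+(\pi-\alpha_3)>\alpha_2$.
\end{proof}

\section{Beacon-Based Routing}\label{sec:routing}

We now turn to beacons and disprove Biro's conjecture.

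\begin{theorem}\label{thm:routing}
For every $h\geq1$ and $n\geq 3h+3$, there is a polygon with $n$ vertices and $h$ holes
in which every routing set has at least $\half{n-h}-1$ beacons.
Every such polygon has a routing set of at most $\half{n+h}-1$ beacons placed at vertices.
\end{theorem}

In the construction, $h$ acute triangular holes divide a triangle into $2h+1$ rooms.
Each room contains a target that cannot pull a robot in from outside, and one beacon serves at most two rooms.
The other vertices go into a zigzag with sharp turns, as in the lower bound for simple polygons~\cite{bgikm}.
Nearly touching triangles have also been used in lower bounds for illumination~\cite{cru}.

\subsection{Proof of the lower bound for routing}

We first give a condition under which attraction is no stronger than visibility.

\begin{lemma}\label{lem:isolated}
Let $t$ be an interior point of a polygon $P$.
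Suppose that for every reflex vertex $u$ that sees $t$, and every edge $e$ at $u$,
either $t\in H_e$ or the angle between $e$ and $ut$ is acute.
Then $t$ attracts only points that see $t$.
\end{lemma}
\begin{proof}
Suppose that an attraction path reaches $t$ and is not a single segment.
Let $ut$ be its maximal final segment.
Just before reaching $u$, the robot slides along an edge $e$, and $t\notin H_e$ by Observation~\ref{obs:slide}.
So the segment $ut$ lies in $P$ but leaves $H_e$ at $u$.
This is possible only if $u$ is a reflex endpoint of $e$.
The distance to $t$ decreases as the robot approaches $u$ along $e$,
so the angle between $e$ and $ut$ is not acute.
This contradicts the assumption.
\end{proof}

Let $O=(0,0)$ and
\[ L_i=2^{-i}(2,8),\qquad R_i=2^{-i}(10,8),\qquad M_i=2^{-i}(6,16). \]
The point $M_i$ lies on the segment $L_{i-1}R_{i-1}$.
Let $Y_0$ be the closed triangle $OL_0R_0$ minus the interiors of the triangles $L_iM_iR_i$ for $1\leq i\leq h$.
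(See Figure~\ref{fig:routing}.)
This skeleton has $h$ holes and $3h+3$ edges.
Its rooms are the $2h+1$ triangles
\[ A_i=L_{i-1}M_iL_i,\qquad B_i=R_{i-1}M_iR_i\qquad(1\leq i\leq h),\qquad C=OL_hR_h, \]
and no point lies in three of them.

For $k\geq1$, we obtain $Y_k$ from $Y_0$ by attaching a path $z_0z_1\cdots z_k$ and a flag.
The path starts at $z_0=L_0$.
Its first step is $(1,4)$, which prolongs $OL_0$, and its further steps are alternately $(-10,1)$ and $(10,1)$.
So the path is simple, and its angles at $z_1,\dots,z_{k-1}$ are acute.
The flag has its obtuse corner at $z_k$ and its port along $z_kz_{k-1}$.
We take it so small that it meets the rest of $Y_k$ only at $z_k$ and,
if $k\geq2$, the angle $z_{k-2}z_{k-1}w$ is acute for every point $w$ of the flag.
Counting as in Section~\ref{sec:guards-lower}, we see that $Y_k$ has $3h+2k+4$ edges.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.45,font=\small]
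\filldraw[fill=black!15] (0,0)--(2,8)--(10,8)--cycle;
\filldraw[fill=white] (1,4)--(3,8)--(5,4)--cycle;
\filldraw[fill=white] (0.5,2)--(1.5,4)--(2.5,2)--cycle;
\draw (2,8)--(3,12)--(-7,13);
\filldraw[fill=black!15] (-7,13)--(-9,13.2)--(-6.5,11.6)--cycle;
\node[left] at (0,0) {$O$}; \node[left] at (2,8) {$z_0=L_0$};
\node[right] at (10,8) {$R_0$}; \node[above] at (3.4,8) {$M_1$};
\node[left] at (1,4) {$L_1$}; \node[right] at (5,3.8) {$R_1$};
\node[left] at (0.5,2) {$L_2$}; \node[right] at (2.5,1.8) {$R_2$};
\node[right] at (3,12) {$z_1$}; \node[above] at (-7,13) {$z_2$};
\node at (6,6.6) {$B_1$};
\end{tikzpicture}
\caption{The skeleton $Y_k$ for $h=2$ and $k=2$.}
\label{fig:routing}
\end{figure}

Let $P_\eps$ be obtained from $Y_k$.
Suppose that along a sequence $\eps\to0$, each $P_\eps$ has a routing set of $N$ beacons.
Pass to a subsequence on which every beacon converges.
We call the $N$ limits, which lie in $Y_k$, the \emph{limit beacons}.

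\begin{lemma}\label{lem:rooms}
Every room of $Y_k$ contains a limit beacon.
\end{lemma}
\begin{proof}
Let $F$ be a room.
A ray from an interior point of $F$ leaves $Y_k$ where it leaves $F$, even at a corner.
So interior points of $F$ see only $F$.
Every tip in $F$ is at a corner $u$ of $F$.
One of its two edges contains a side of $F$, and we call the other its \emph{far edge}.
We claim that $F$ has an interior point $t$ such that, at each tip $u\in F$,
the far edge makes an acute angle with $ut$.

In the flag, the only tip is $z_k$, and its angle is acute.
So any interior point close enough to the midpoint of the side that bounds this tip will do.
For $A_i$ and $B_i$ we scale by $2^{i-1}$, and for $C$ by $2^{h-1}$.
The following table lists $t$, the tips $u$, and the direction $d$ of each far edge.
All the products $d\cdot(t-u)$ are positive, which proves the claim.
\[
\begin{array}{c|c|l|c|c}
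F & t & \multicolumn{1}{c|}{u} & d & d\cdot(t-u)\\ \hline
A_i & (2.9,\,7.9) & (3,8) & (1,-2) & 0.1\\
    & & (1,4) & (1,0) & 1.9\\
    & & (2,8)\text{, if } i\geq2 & (1,2) & 0.7\\
    & & (2,8)\text{, if } i=1 \text{ and } k\geq1 & (1,4) & 0.5\\ \hline
B_i & (3.1,\,7.9) & (3,8) & (-1,-2) & 0.1\\
    & & (5,4) & (-1,0) & 1.9\\
    & & (10,8)\text{, if } i\geq2 & (-1,2) & 6.7\\ \hline
C   & (3,\,3.5) & (1,4) & (1,2) & 1\\
    & & (5,4) & (-1,2) & 1
\end{array}
\]

Let $\eps$ be small.
By (P2) and Observation~\ref{obs:limit}, every reflex vertex of $P_\eps$ that sees $t$ comes from a tip in $F$.
Its edge $e$ along the side of $F$ satisfies $t\in H_e$, and the angle at its far edge is still acute.
So Lemma~\ref{lem:isolated} applies to $t$ in $P_\eps$.
Route to $t$ from a fixed point of $Y_k\setminus F$, which does not see $t$ for small $\eps$.
The route must use a beacon, and its last beacon sees $t$.
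By Observation~\ref{obs:limit}, some limit beacon sees $t$ in $Y_k$, and so it lies in $F$.
\end{proof}

\begin{lemma}\label{lem:bends}
Each of $z_1,\dots,z_{k-1}$ is a limit beacon.
\end{lemma}
\begin{proof}
Suppose that $z_j$ is not.
In each $P_\eps$, take a route from $O$ to a fixed point of the flag that uses no beacon twice.
On a subsequence, these routes use the same beacons in the same order.
The point $z_j$ separates $Y_k$.
So there is a hop of the route, from $w_\eps$ to $w'_\eps$,
whose limits $w$ and $w'$ lie strictly before and strictly after $z_j$.

Let $l\leq k-1$ be the largest index such that $w'$ lies strictly after $z_l$. Then $l\geq j$.
Either $w'$ lies on $z_lz_{l+1}$, or $l=k-1$ and $w'$ lies in the flag.
In both cases the angle $z_{l-1}z_lw'$ is acute.
So any point $m\neq z_l$ of $z_{l-1}z_l$ close enough to $z_l$ separates $w$ from $z_l$
and satisfies $|mw'|<|z_lw'|$. Fix such a point.
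By (P1), the attraction path from $w_\eps$ to $w'_\eps$ passes within $O(\eps)$ of $m$,
and later within $O(\eps)$ of $z_l$.
For small $\eps$, its distance to $w'_\eps$ increases between these two moments, which is impossible.
\end{proof}

\begin{lemma}\label{lem:routing-lower}
For $h\geq1$ and $n\geq3h+3$, some polygon with $n$ vertices and $h$ holes needs $\half{n-h}-1$ beacons for routing.
\end{lemma}
\begin{proof}
If $n\leq3h+5$, let $k=0$. Otherwise let $k=\half{n-3h-4}\geq1$.
Let $P_\eps$ be obtained from $Y_k$ with exactly $n$ vertices,
and suppose that $N$ beacons suffice for arbitrarily small $\eps$.
The $2h+1$ rooms of $Y_0$ each contain a limit beacon by Lemma~\ref{lem:rooms}, and no point lies in three of them.
So at least $h+1$ limit beacons lie in $Y_0$.
For $k=0$ this gives $N\geq h+1\geq\half{n-h}-1$.
For $k\geq1$ there is one more limit beacon in the flag, and there are $k-1$ more by Lemma~\ref{lem:bends}.
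Hence
\[ N\geq h+k+1=\left\lfloor\frac{n-h}{2}\right\rfloor-1. \qedhere \]
\end{proof}

\subsection{Proof of the upper bound for routing}

Place beacons at the vertex guards of Lemma~\ref{lem:guards-upper}.
Given $s$ and $t$, take a path in their visibility graph from a guard that sees $s$ to a guard that sees $t$.
Every hop of the resulting route is a segment in $P$, so the robot reaches $t$.
Together with Lemma~\ref{lem:routing-lower}, this proves Theorem~\ref{thm:routing}.

\section{Concluding Remarks}\label{sec:conclusion}

For $h\geq1$ and $n\geq11h$, the worst-case number of cooperative guards is exactly $\half{n+h}-1$,
whether or not the guards must stand at vertices.
The upper bound also holds for $n<11h$, but we have not determined the exact value there.

For routing, Biro's conjecture is false, and the worst case lies between $\half{n-h}-1$ and $\half{n+h}-1$.
Closing this gap of $h$ remains open.
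Theorem~\ref{thm:guards} shows that, for $n\geq11h$, routes made of straight hops cannot give a better upper bound.
Any improvement must use attraction paths that slide along the boundary.

\end{document}
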